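\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\No}{\operatorname{No}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\Lan}{L_{\infty\omega_1}}
\newcommand{\LEq}{\equiv_{\infty\omega_1}}
\newcommand{\seqs}[1]{{}^{#1}F}

\begin{document}

\title{A short proof of the Shelah--V\"ais\"anen theorem\\
on the number of $\Lan$-equivalent models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shelah and V\"ais\"anen showed that GCH is consistent with the
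existence, for each positive integer $k$, of a model of cardinality
$\aleph_1$ whose $\Lan$-theory has exactly $k$ models of that
cardinality up to isomorphism. We give a short self-contained proof.
Their ladder systems are replaced by generic linear functionals, of
which a forcing condition specifies only countably many values. The
trees of conditions in the original argument can then be replaced by
one diagonalization.
\end{abstract}

\section{Introduction}

Write $\M\equiv_{\infty\kappa}\N$ when no sentence of the infinitary
language $L_{\infty\kappa}$ distinguishes the models $\M$ and $\N$; see
\cite{Di} for this language. If $\M$ has cardinality $\kappa$, let
$\No(\M)$ be the number of isomorphism types of models
$\N\equiv_{\infty\kappa}\M$ of cardinality $\kappa$. The type of $\M$
is counted, so $\No(\M)\geq1$. Our purpose is a new proof of the main
theorem of Shelah and V\"ais\"anen \cite{SV}.

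\begin{theorem}\label{thm:models}
If $\mathrm{ZF}$ is consistent, then so is $\mathrm{ZFC}+\mathrm{GCH}$
together with the following statement. For every positive integer $k$,
some model $\M$ of cardinality $\aleph_1$, in a vocabulary of
cardinality at most $\aleph_1$, has $\No(\M)=k$.
\end{theorem}

By theorems of Scott \cite{Sc} and Chang \cite{Ch}, $\No(\M)=1$ whenever
$\kappa$ has countable cofinality. Shelah obtained finite values other
than $1$ for weakly compact $\kappa$ \cite{Sh133}, and studied singular
$\kappa$ by means of inverse systems of groups \cite{Sh189}. At
$\aleph_1$ one can only hope for a consistency result: Palyutin
\cite{Pa} proved that $V=L$ leaves just the values $1$ and
$2^{\aleph_1}$. This was extended to all uncountable regular cardinals
that are not weakly compact in \cite{Sh129}. The consistency of the
value $\aleph_0$ at $\aleph_1$ follows from Shelah's model for
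$\operatorname{Ext}(G,\mathbb Z)=\mathbb Q$ \cite{Sh125}. For the finite
values, we know of no earlier proof other than that of \cite{SV}.

That proof goes through a uniformization problem. Each $\delta$ in a
stationary set $S\subseteq\omega_1$ carries a ladder whose steps are
linear combinations of ordinals. An iterated forcing makes every
colouring of the ladders uniform modulo a multiple of one distinguished
colouring. The difficulty is to keep the distinguished colouring
nonuniform. A condition fixes the whole ladder at $\delta$ at once,
while the colours to be matched at $\delta$ may depend on that ladder.
One must therefore prepare for all possible colours in advance. This is
done with systems of finite trees of conditions, and it requires a long
analysis of the values that a supposed uniformizing function can take
along such trees.

We change the uniformization problem so that no such preparation is
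needed. A colouring will be a function $a$ from $S$ into a field $F$,
and to uniformize it will be to find $g:\omega_1\to F$ with
\[
 \varphi_\delta(g\res\delta)=a(\delta)\qquad\text{for all }\delta\in S.
\]
Here $\varphi_\delta$ is a generic linear functional, and each condition
defines it only on a countable subspace. If a function has not appeared
at an earlier stage of the iteration, then by diagonalization its
restriction to $\delta$ can be kept outside that subspace. So we can
\emph{first} decide the colour and \emph{then} choose the value of
$\varphi_\delta$. We choose the right value for each generic
uniformizing function, and a wrong value for a function alleged to
uniformize the distinguished colouring.

Several ingredients come from earlier work. The plan of uniformizing
everything modulo one colouring is that of \cite{SV}, which follows
\cite{Sh125}. Also from \cite{SV} are the use of the difference $h-eg$
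at a successor stage and the idea of coding a colouring by affine copies
of vector spaces. The passage from $k=2$ to all $k$ is Shelah's
\cite{Sh133}, in the form used in \cite{SV}. Equations of the displayed
form, without linearity, are those of the weak diamond of Devlin and
Shelah \cite{DS}. Lemmas \ref{lem:dense} and \ref{lem:main} follow the
patterns of the iteration theorems for $S$-complete and for proper
forcing \cite[Chapters V and III]{PIF}, although neither theorem is
invoked. Adding a generic object first, so that the whole iteration has
a dense part with good closure properties, is familiar from the canary
tree \cite{MS,HR}. What is new is the use of partially specified
functionals and the diagonalization that they allow.

Section \ref{sec:prelim} contains the definitions. The uniformization
problem is solved in Section \ref{sec:comb}. Section \ref{sec:models}
builds the models, and uses from Section \ref{sec:comb} only the
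statement of Theorem \ref{thm:col}.

\section{Preliminaries}\label{sec:prelim}

Countable sets may be finite, and limit ordinals are nonzero. Throughout,
$F$ is a countable field, whose elements we take to be natural numbers.
The two-element field suffices for Theorem \ref{thm:models}. By a
\emph{sequence} we mean, unless the context says otherwise, a function
$f$ from an ordinal $\lh f\leq\omega_1$ into $F$. The sequences of
length $\gamma$ form a vector space $\seqs\gamma$, and
$T=\bigcup_{\gamma<\omega_1}\seqs\gamma$.

\subsection{Functional Systems and Colourings}

For a limit ordinal $\delta<\omega_1$, let $W_\delta$ be the quotient of
$\seqs\delta$ by the subspace of sequences that vanish from some point
on. If $\lh f\geq\delta$, the \emph{germ} $[f]_\delta\in W_\delta$ is
the class of $f\res\delta$. A \emph{ladder} on $\delta$ is a cofinal set
$C\subseteq\delta$ of order type $\omega$. Its characteristic function
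is $\chi_C\in\seqs\delta$.

\begin{definition}\label{def:system}
A \emph{functional system} is a family
$\langle\varphi_\delta:\delta\in S\rangle$, where $S$ is a set of
countable limit ordinals and each $\varphi_\delta:W_\delta\to F$ is a
linear map such that $\varphi_\delta([\chi_C]_\delta)\neq0$ for some
ladder $C$ on $\delta$. We abbreviate $\varphi_\delta([f]_\delta)$ to
$\varphi_\delta(f)$.

A \emph{colouring} is a function $a:S\to F$. A sequence $f$
\emph{uniformizes} $a$ if
\[
 \varphi_\delta(f)=a(\delta)\qquad
 \text{for all $\delta\in S$ with $\delta\leq\lh f$.}
\]
The colouring $a$ is \emph{uniform} if some sequence of length
$\omega_1$ uniformizes it.
\end{definition}

The colourings form a vector space $\Col$, and the uniform ones form a
subspace $\Unif$. The constant colourings with values $0$ and $1$ are
denoted by $\zero$ and $\one$. The empty sequence uniformizes every
colouring.

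\begin{lemma}\label{lem:ext}
If $f$ uniformizes $a$ and $\lh f\leq\delta<\omega_1$, then some
extension of $f$ of length $\delta$ uniformizes $a$.
\end{lemma}

\begin{proof}
Use induction on $\delta$, for all $f$ at once. At a successor step any
value may be appended. If $\delta>\lh f$ is a limit, let $g$ be the
union of a chain of uniformizing extensions of $f$ whose lengths
increase to $\delta$. Only the equation at $\delta$ can fail for $g$. If
$\delta\in S$, take a ladder $C$ on $\delta$ with
$\varphi_\delta(\chi_C)\neq0$. After deleting finitely many points, we
have $\min C\geq\lh f$. Adding a suitable multiple of $\chi_C$ to $g$
corrects the equation at $\delta$, and changes neither $f$ nor the germs
at smaller limit ordinals.
\end{proof}

\subsection{Forcing}\label{sec:forcing}

We write $q\leq p$ when $q$ is the stronger condition. Besides the basic
theory of forcing, we use the following textbook facts \cite{Ku}.
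\begin{itemize}
\item Under CH, any list of $\aleph_2$ countable sets has a sublist of
length $\aleph_2$ which is a $\Delta$-system.
\item If $P$ has the $\aleph_2$-c.c., every subset of $\omega_1\times F$
in the extension has a nice name, involving at most $\aleph_1$
conditions.
\item Under GCH, an $\aleph_2$-c.c.\ forcing of cardinality $\aleph_2$
which adds no new countable sequences of ordinals preserves all
cardinals and GCH.
\end{itemize}

The letter $N$ denotes a countable elementary submodel of $H(\theta)$,
for a large regular $\theta$, containing $F$ and the iteration under
discussion. For $P\in N$, a descending $\omega$-chain in $P\cap N$ is
\emph{$N$-generic} if it has a term in every dense subset of $P$ that
belongs to $N$. Every $p\in P\cap N$ begins such a chain. If
$\dot x\in N$ names a function from $\omega_1$ into $F$, the terms of an
$N$-generic chain decide $\dot x(\zeta)$ for each
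$\zeta<\delta=N\cap\omega_1$. We write $x^*\in\seqs\delta$ for the
sequence of decided values.

\section{The Combinatorial Problem}\label{sec:comb}

\begin{theorem}\label{thm:col}
Assume $\mathrm{GCH}$, and let $F$ be a countable field. There is a
forcing $P$ which preserves cardinals and $\mathrm{GCH}$, adds no new
countable sequences, and adds a functional system for which
\[
 \Col=\Unif\oplus F\one .
\]
In particular, $|\Col/\Unif|=|F|$ in the extension.
\end{theorem}

We assume GCH for the rest of this section.

\subsection{Definition of the Forcing}

The first step adds the functional system, including its index set.

\begin{definition}
Let $Q$ consist of the triples
$u=(\gamma^u,s^u,\langle\varphi^u_\delta:\delta\in s^u\rangle)$ such that
$\gamma^u<\omega_1$, $s^u$ is a set of limit ordinals $\leq\gamma^u$,
and each $\varphi^u_\delta$ is a linear functional on a \emph{countable}
subspace of $W_\delta$. Put $\lh u=\gamma^u$. Let $v\leq u$ if
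\[
 \gamma^v\geq\gamma^u,\qquad s^v\cap(\gamma^u+1)=s^u,\qquad
 \varphi^v_\delta\supseteq\varphi^u_\delta\ \text{ for all }\delta\in s^u .
\]
\end{definition}

Note that the functionals at old levels can still be extended. By CH,
$|Q|=\aleph_1$. Given a generic filter, let $S$ be the union of its sets
$s^u$, and $\varphi_\delta$ the union of its functionals
$\varphi^u_\delta$. By density, $\varphi_\delta$ is defined on all of
$W_\delta^V$ for $\delta\in S$. The ladders on $\delta$ have uncountably
many germs, so one of these lies outside any given
$\dom\varphi^u_\delta$ and can be given the value $1$. Hence
$\langle\varphi_\delta:\delta\in S\rangle$ is a functional system in any
extension which contains the filter and has no new countable sequences.
From now on, colourings and uniformization refer to this system.

Fix a list $\langle\tau_\xi:\xi<\omega_2\rangle$ in which every element
of $H(\omega_2)$ occurs cofinally often.

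\begin{definition}\label{def:P}
We define forcings $P_\alpha$ for $1\leq\alpha\leq\omega_2$, and
$P_\xi$-names $\dot a_\xi$ for $1\leq\xi<\omega_2$, by recursion. A
condition in $P_\alpha$ is a countable function $p$ with
$0\in\dom p\subseteq\alpha$ such that $p(0)\in Q$ and, for every nonzero
$\xi\in\dom p$,
\[
 p\res\xi\in P_\xi,\qquad p(\xi)\in T,\qquad
 p\res\xi\Vdash\text{``$p(\xi)$ uniformizes $\dot a_\xi$''.}
\]
Thus $p(\xi)$ is an actual sequence, not a name. Let $q\leq p$ if
$\dom q\supseteq\dom p$, $q(0)\leq p(0)$, and $q(\xi)\supseteq p(\xi)$
for all nonzero $\xi\in\dom p$.

The name $\dot a_\xi$ denotes the value of $\tau_\xi$, provided that
$\tau_\xi$ is a $P_\xi$-name and its value is a colouring outside
$\Unif+F\one$, as computed in the $P_\xi$-extension. Otherwise
$\dot a_\xi$ denotes $\zero$. Finally, $P=P_{\omega_2}$.
\end{definition}

Stage $\xi$ of the definition presupposes that $P_\xi$ adds no new
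countable sequences. This is verified along with the recursion, in Lemma
\ref{lem:dense}.

Suppose that $1\leq\alpha<\beta$, $p\in P_\beta$, $q\in P_\alpha$ and
$q\leq p\res\alpha$. Induction on the coordinates shows that
\[
 q\sqcup p=q\cup p\res[\alpha,\beta)
\]
is a condition below $p$ and $q$. So $P_\alpha$ is a complete suborder
of $P_\beta$, and a generic $G\subseteq P_\beta$ induces the generic
$G_\alpha=G\cap P_\alpha=\{p\res\alpha:p\in G\}$.

A condition $p$ is \emph{flat of height $\gamma$} if $\lh p(\xi)=\gamma$
for all $\xi\in\dom p$, including $\xi=0$. A descending chain
$\langle p_n:n<\omega\rangle$ \emph{tends to} a countable limit ordinal
$\gamma$ if, for each $\xi\in\bigcup_n\dom p_n$, the lengths of the
$p_n(\xi)$ are less than $\gamma$ and have supremum $\gamma$. For
example, a descending chain of flat conditions with strictly increasing
heights tends to the supremum of the heights.

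Such a chain has a flat lower bound $p$ of height $\gamma$, which we
call its \emph{union}. Put $p(\xi)=\bigcup_np_n(\xi)$ for nonzero
$\xi\in\bigcup_n\dom p_n$. Let $p(0)$ have length $\gamma$, and let its
set and its functionals be the unions of those of the $p_n(0)$. In
particular, $p(0)$ declares that $\gamma\notin S$. Inductively,
$p\res\xi$ is a condition below every $p_n\res\xi$. It forces that
$p(\xi)$ uniformizes $\dot a_\xi$, because each equation below $\gamma$
is guaranteed by some $p_n$ and there is no equation at $\gamma$.

\begin{lemma}\label{lem:dense}
Let $1\leq\alpha\leq\omega_2$.
\begin{enumerate}
\item[(a)] For $\xi<\alpha$ and $\epsilon<\omega_1$, the conditions $p$
with $\xi\in\dom p$ and $\lh p(\xi)\geq\epsilon$ are dense in
$P_\alpha$.
\item[(b)] If $\alpha\in N$, every $N$-generic chain in $P_\alpha$ tends
to $N\cap\omega_1$.
\item[(c)] $P_\alpha$ adds no new countable sequences of ordinals, and
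every condition has flat extensions of arbitrarily large countable
height.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\alpha$.

(a) The case $\xi=0$ is clear. Let $\xi>0$ and $p\in P_\alpha$, and put
$p(\xi)=\emptyset$ if this coordinate is undefined. By (c) for $P_\xi$
and Lemma \ref{lem:ext} in the $P_\xi$-extension, there are
$q\leq p\res\xi$ in $P_\xi$ and $f\in T$ such that $f\supseteq p(\xi)$,
$\lh f\geq\epsilon$, and $q$ forces that $f$ uniformizes $\dot a_\xi$.
Take $(q\cup\{(\xi,f)\})\sqcup p$.

(b) A condition in $N$ has its domain included in $N$ and all its
lengths below $N\cap\omega_1$. Now apply (a) with $\xi,\epsilon\in N$.

(c) Given a condition $p$, a countable ordinal $\epsilon$, and a name for
an $\omega$-sequence of ordinals, choose $N$ containing them and
$\alpha$. The union of an $N$-generic chain beginning with $p$ is flat,
has height greater than $\epsilon$, and decides the whole sequence.
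\end{proof}

For $1\leq\xi<\omega_2$, let $\dot g_\xi$ be the $P_{\xi+1}$-name for
the union of the sequences $p(\xi)$ with $p$ in the generic filter.

\begin{lemma}\label{lem:basic}
Let $G$ be $P$-generic.
\begin{enumerate}
\item[(a)] $P$ has the $\aleph_2$-c.c.\ and preserves cardinals and
$\mathrm{GCH}$.
\item[(b)] $g_\xi$ has length $\omega_1$, uniformizes $a_\xi$, and does
not belong to $V[G_\xi]$.
\item[(c)] $\Col=\Unif+F\one$ in $V[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions
there are two, $p$ and $q$, which agree on their common domain.
Induction on the coordinates shows that $p\cup q$ is a condition below
both. As $|P|=\aleph_2$, the rest follows from Lemma \ref{lem:dense}(c)
and Subsection \ref{sec:forcing}.

(b) The first two claims follow from Lemma \ref{lem:dense}(a) and the
definition of a condition. For the third, let $\dot y$ be a $P_\xi$-name
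for a sequence of length $\omega_1$, and let $\xi\in\dom p$. Strengthen
$p\res\xi$ to decide $\dot y$ at the place $\lh p(\xi)$, and append a
different value to $p(\xi)$. The resulting condition forces
$\dot g_\xi\neq\dot y$.

(c) A colouring $a\in V[G]$ has a nice name $\tau\in H(\omega_2)$, which
is a $P_\xi$-name for all large $\xi<\omega_2$. Choose such a $\xi$ with
$\tau_\xi=\tau$. Either $a\in\Unif+F\one$ holds already in $V[G_\xi]$,
and hence in $V[G]$, or $a=a_\xi$ is uniformized by $g_\xi$.
\end{proof}

\subsection{The Constant Colouring is Nonuniform}

It remains to show that $\one\notin\Unif$. In the next definition and
the two lemmas after it, $N$ is fixed and $\delta=N\cap\omega_1$.

\begin{definition}
Let $\alpha\in N$. A condition $q\in P_\alpha$ is
\emph{$\alpha$-complete} if $\delta\in s^{q(0)}$ and $q$ extends a member
of $D\cap N$ for every dense $D\subseteq P_\alpha$ in $N$. Whenever
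$\delta\in s^{q(0)}$, we let $W^q$ be the countable space
$\dom\varphi^{q(0)}_\delta$.

A $P_\beta$-name $\dot x$ is \emph{fresh below} $p\in P_\beta$ if $p$
forces that $\dot x\in\seqs{\omega_1}$ and that
$\dot x\notin V[G_\alpha]$ for all $\alpha$ with $1\leq\alpha<\beta$.
\end{definition}

Any extension in $P_\alpha$ of an $\alpha$-complete condition is
$\alpha$-complete. By Lemma \ref{lem:basic}(b), the $P_{\xi+1}$-name
$\dot g_\xi$ is fresh below every condition. The next lemma provides the
single steps of the diagonalization.

\begin{lemma}\label{lem:step}
Let $1\leq\alpha<\beta\leq\omega_2$ with $\alpha,\beta\in N$. Suppose
that $p\in P_\beta\cap N$ and that $q\leq p\res\alpha$ is
$\alpha$-complete.
\begin{enumerate}
\item[(a)] If $D\in N$ is dense in $P_\beta$, there is $p'\leq p$ in
$D\cap N$ with $q\leq p'\res\alpha$.
\item[(b)] If the $P_\beta$-name $\dot x\in N$ is fresh below $p$,
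$f\in\seqs\delta$ and $\epsilon<\delta$, there are $p'\leq p$ in
$P_\beta\cap N$ and $\zeta\in[\epsilon,\delta)$ such that
$q\leq p'\res\alpha$ and $p'\Vdash\dot x(\zeta)\neq f(\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $E\in N$ is a subset of $P_\alpha$ which is dense below
$p\res\alpha$, then $q$ extends a member of $E\cap N$. To see this,
enlarge $E$ by the conditions incompatible with $p\res\alpha$ and use
completeness.

(a) The set $E=\{p'\res\alpha:p'\in D,\ p'\leq p\}$ is dense below
$p\res\alpha$, since for $u\leq p\res\alpha$ we can extend $u\sqcup p$
into $D$. So $q$ extends a member of $E\cap N$, and by elementarity this
member has a witness $p'$ in $N$.

(b) Let $E$ be the set of $v\in P_\alpha$ for which there are
$\zeta\in[\epsilon,\omega_1)$ and $p^0,p^1\leq p$ in $P_\beta$ such that
$p^0\res\alpha=p^1\res\alpha=v$ and $p^0,p^1$ decide $\dot x(\zeta)$
differently. Then $E\in N$. We claim that $E$ is dense below
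$p\res\alpha$.

Given $u\leq p\res\alpha$, choose $t\leq u\sqcup p$ deciding
$\dot x\res\epsilon$, and let $G\subseteq P_\beta$ be generic with
$t\in G$. The relation
\[
 \{(\zeta,c):\text{some $r\leq t$ in $P_\beta$ with
 $r\res\alpha\in G_\alpha$ forces $\dot x(\zeta)=c$}\}
\]
belongs to $V[G_\alpha]$ and includes the graph of $x$. Since
$x\notin V[G_\alpha]$, it is not a function. Hence there are
$r^0,r^1\leq t$, with restrictions to $\alpha$ in $G_\alpha$, which
decide some $\dot x(\zeta)$ differently. By the choice of $t$ we have
$\zeta\geq\epsilon$. Let $v\in P_\alpha$ be a common extension of
$r^0\res\alpha$ and $r^1\res\alpha$. Then $v\leq u$, and the conditions
$v\sqcup r^0$ and $v\sqcup r^1$ witness $v\in E$. This proves the claim.

Now $q$ extends some $v\in E\cap N$. Choose witnesses $\zeta,p^0,p^1$ in
$N$. Then $\zeta<\delta$, and one of $p^0,p^1$ forces
$\dot x(\zeta)\neq f(\zeta)$.
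\end{proof}

\begin{lemma}\label{lem:main}
Let $\alpha,\beta,p,q$ be as in Lemma \ref{lem:step}.
\begin{enumerate}
\item[(a)] There is a $\beta$-complete condition $r$ below both $p$ and
$q$.
\item[(b)] Suppose that the $P_\beta$-name $\dot h\in N$ is fresh below
$p$. If $\beta=\xi+1$, suppose also that $\dot h-e\dot g_\xi$ is fresh
below $p$ for every $e\in F$. Then $r$ can be chosen to force
$\varphi_\delta(\dot h)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\beta\in N$. If $\beta$ is a limit, choose
$\alpha=\alpha_0<\alpha_1<\cdots$ in $N\cap\beta$ and cofinal in that
set. If $\beta=\xi+1$, put $\alpha_0=\alpha$ and $\alpha_n=\xi$ for
$n\geq1$. Starting from $p_0=p$ and $q_0=q$, we build descending chains
$\langle p_n:n<\omega\rangle$ and $\langle q_n:n<\omega\rangle$ such that
\begin{enumerate}
\item[(1)] $p_n\in P_\beta\cap N$, $q_n$ is $\alpha_n$-complete, and
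$q_n\leq p_n\res\alpha_n$;
\item[(2)] $q_1,q_2,\ldots$ are flat, with strictly increasing heights;
\item[(3)] if $\beta=\xi+1$, then $q_1\Vdash\dot a_\xi(\delta)=c$ for
some $c\in F$.
\end{enumerate}
Fix a representative $f_w\in\seqs\delta$ of each germ $w\in W_\delta$.
Along the way we carry out the following tasks.
\begin{enumerate}
\item[(A)] For each dense $D\subseteq P_\beta$ in $N$, put some $p_n$
into $D$.
\item[(B)] For each $m<\omega$, $w\in W^{q_m}$, $\epsilon<\delta$, and
$P_\beta$-name $\dot x\in N$ fresh below $p$, arrange that
$p_n\Vdash\dot x(\zeta)\neq f_w(\zeta)$ for some $n$ and some
$\zeta\in[\epsilon,\delta)$.
\end{enumerate}
There are countably many tasks (A), and each $q_m$ creates countably
many tasks (B). So we can schedule one task for each step in such a way
that every task is treated, those created by $q_m$ at steps $n\geq m$.

At step $n$, Lemma \ref{lem:step} gives $p_{n+1}\leq p_n$ in
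$P_\beta\cap N$ which fulfils the current task and satisfies
$q_n\leq p_{n+1}\res\alpha_n$. There is an $\alpha_{n+1}$-complete
condition below $q_n$ and $p_{n+1}\res\alpha_{n+1}$: take $q_n$ itself
if $\alpha_{n+1}=\alpha_n$, and otherwise apply the induction hypothesis
(a) to $\alpha_{n+1}<\beta$. Extend this condition to $q_{n+1}$
satisfying (2) and (3), using Lemma \ref{lem:dense}(c). This completes
the construction.

Let $q^*$ be the union of $q_1,q_2,\ldots$. Then
$W^{q^*}=\bigcup_mW^{q_m}$, and $q^*\leq p_n\res\alpha_m$ for all $n$
and $m$. By (A), the chain $\langle p_n:n<\omega\rangle$ is $N$-generic.
Let $x^*$ denote the sequence that it decides for a name $\dot x\in N$.
By (B),
\begin{equation}\label{eq:free}
 [x^*]_\delta\notin W^{q^*}\qquad
 \text{whenever $\dot x\in N$ is fresh below $p$.}\tag{$*$}
\end{equation}

Suppose first that $\beta$ is a limit. Since
$\dom p_n\subseteq N\cap\beta\subseteq\sup_m\alpha_m$, we have
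$q^*\leq p_n$ for all $n$. So $q^*$ is $\beta$-complete, which gives
(a). For (b), use \eqref{eq:free} to extend the functional of $q^*$ at
$\delta$ by $[h^*]_\delta\mapsto0$. The resulting condition forces
$\dot h\res\delta=h^*$, and hence $\varphi_\delta(\dot h)=0$.

Suppose now that $\beta=\xi+1$. Then $q^*\in P_\xi$ lies below every
$p_n\res\xi$. By Lemma \ref{lem:dense}, $g^*=\bigcup_np_n(\xi)$ has
length $\delta$, and it is the sequence decided for $\dot g_\xi$. By
\eqref{eq:free}, $[g^*]_\delta\notin W^{q^*}$. Under the hypothesis of
(b), \eqref{eq:free} also gives $[h^*-eg^*]_\delta\notin W^{q^*}$ for
all $e\in F$, so that $[g^*]_\delta$ and $[h^*]_\delta$ are linearly
independent modulo $W^{q^*}$. We may therefore extend the functional of
$q^*$ at $\delta$ by
\[
 [g^*]_\delta\mapsto c
 \qquad\text{and, for (b),}\qquad [h^*]_\delta\mapsto0 .
\]
The resulting condition $q'\in P_\xi$ forces that $g^*$ uniformizes
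$\dot a_\xi$. Indeed, each equation below $\delta$ is guaranteed by some
$p_n$, and the equation at $\delta$ holds by (3). Thus
$r=q'\cup\{(\xi,g^*)\}$ is a condition below $q$ and every $p_n$. It is
$\beta$-complete, and in case (b) it forces $\varphi_\delta(\dot h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:col}]
By Lemmas \ref{lem:dense} and \ref{lem:basic}, it suffices to prove, by
induction on $\beta$ with $1\leq\beta\leq\omega_2$, that $P_\beta$
forces $\one\notin\Unif$. Suppose instead that $p\in P_\beta$ forces
that $\dot h\in\seqs{\omega_1}$ uniformizes $\one$. Choose $N$
containing $\beta,p,\dot h$, and let $\delta=N\cap\omega_1$. We reach a
contradiction by finding an extension of $p$ which forces $\delta\in S$
and $\varphi_\delta(\dot h)=0$.

Take an $N$-generic chain in $P_1$ beginning with $p\res1$. Modify its
union by declaring $\delta\in S$ and placing at $\delta$ the zero
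functional on any countable subspace of $W_\delta$. All terms of the
chain have length less than $\delta$, so the modified condition $q$ is
still below them. Thus $q$ is $1$-complete. If $\beta=1$, let the
subspace be the span of $[h^*]_\delta$. Then $q$ is the desired
extension.

If $\beta>1$, we apply Lemma \ref{lem:main}(b) with $\alpha=1$, and only
its hypotheses remain to be checked. By the induction hypothesis,
$\dot h$ is fresh below $p$. Let $\beta=\xi+1$, and suppose that
$h-eg_\xi\in V[G_\xi]$ for some $e\in F$ and some generic $G$ containing
$p$. This function uniformizes $\one-ea_\xi$, so
$\one-ea_\xi\in\Unif$ in $V[G_\xi]$. Since $\one\notin\Unif$ there, both
$e$ and $a_\xi$ are nonzero. Hence $a_\xi$ is a nonzero member of
$\Unif+F\one$ in $V[G_\xi]$, which Definition \ref{def:P} excludes. So
every $\dot h-e\dot g_\xi$ is fresh below $p$.
\end{proof}

\subsection{Remarks}

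Theorem \ref{thm:col} takes the place of the theorem on ladder systems
from which Theorem \ref{thm:models} is derived in \cite{SV}. That
auxiliary theorem is neither used nor reproved here. Our argument
depends on the fact that no condition determines all of
$\varphi_\delta$, whereas a ladder is a countable object.

Finiteness of $F$ was never needed. Taking $F=\mathbb Q$ in Theorem
\ref{thm:col} and applying Lemma \ref{lem:count} below, one also
recovers the consistency with GCH of $\No(\M)=\aleph_0$ for a model of
cardinality $\aleph_1$.

\section{The Models}\label{sec:models}

Assume CH, and fix a functional system
$\langle\varphi_\delta:\delta\in S\rangle$. The model attached to a
colouring is the tree $T$, with each level regarded as an affine space
and with a hyperplane marked on each level in $S$.

\begin{definition}
For $a\in\Col$, the model $\M_a$ has universe $T$ and the following
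relations:
\begin{itemize}
\item the unary relation $L_\gamma=\seqs\gamma$, for each
$\gamma<\omega_1$;
\item the order $\preceq$, where $x\preceq y$ means $x\subseteq y$;
\item the binary relation $E_t=\{(x,x+t):\lh x=\lh t\}$, for each
$t\in T$;
\item the unary relation
$R=\bigcup_{\delta\in S}\{x\in\seqs\delta:\varphi_\delta(x)=a(\delta)\}$.
\end{itemize}
\end{definition}

Both the universe and the vocabulary have cardinality $\aleph_1$, and
only $R$ depends on $a$.

We use the standard back-and-forth criterion \cite{Di}. Suppose that $I$
is a nonempty family of isomorphisms between substructures of $\M$ and
of $\N$, and that each member of $I$ has an extension in $I$ whose
domain and range include any given countable subsets of $\M$ and $\N$.
Then $\M\LEq\N$.

\begin{lemma}\label{lem:equiv}
Let $a,b\in\Col$.
\begin{enumerate}
\item[(a)] $\M_a\cong\M_b$ if and only if $b-a\in\Unif$.
\item[(b)] $\M_a\LEq\M_b$.
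\end{enumerate}
\end{lemma}

\begin{proof}
For a sequence $f$, put $\iota_f(x)=x+f\res\lh x$ for all $x\in T$ with
$\lh x\leq\lh f$. This map permutes each level on which it is defined,
and preserves $\preceq$ and every $E_t$ in both directions. Since each
$\varphi_\delta$ is linear and onto $F$, it carries $R^{\M_a}$ onto
$R^{\M_b}$ on these levels exactly when $f$ uniformizes $b-a$.

(a) It remains to see that every isomorphism $\iota:\M_a\to\M_b$ has the
form $\iota_f$. The images of the zero sequences
$0_\gamma\in\seqs\gamma$ form a chain, whose union is some
$f\in\seqs{\omega_1}$. For $x\in\seqs\gamma$, the relation
$E_x(0_\gamma,x)$ gives $\iota(x)=f\res\gamma+x$.

(b) By Lemma \ref{lem:ext}, the maps $\iota_f$, where $f\in T$
uniformizes $b-a$, form a back-and-forth family.
\end{proof}

\begin{lemma}\label{lem:count}
Every model $\N\LEq\M_a$ is isomorphic to $\M_b$ for some $b\in\Col$.
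Consequently $\No(\M_a)=|\Col/\Unif|$.
\end{lemma}

\begin{proof}
The following statements hold in $\M_a$ and are expressible in $\Lan$,
so they hold in $\N$.
\begin{enumerate}
\item[(1)] The sets $L_\gamma$ partition the universe. The relation
$\preceq$ is a partial order, and an element of $L_\beta$ can be below
an element of $L_\gamma$ only if $\beta\leq\gamma$.
\item[(2)] For each $\gamma<\omega_1$, every $\preceq$-increasing family
$\langle z_\beta:\beta<\gamma\rangle$ with $z_\beta\in L_\beta$ has an
upper bound in $L_\gamma$.
\item[(3)] The relations $E_t$ with $t\in\seqs\gamma$ are the graphs of
a simply transitive action of $\seqs\gamma$ on $L_\gamma$. We write it
as $z\mapsto z+t$.
\item[(4)] If $z\in L_\beta$, $z'\in L_\gamma$ and $z\preceq z'$, then
for all $t\in\seqs\beta$ and $t'\in\seqs\gamma$ we have
$z+t\preceq z'+t'$ if and only if $t\subseteq t'$.
\item[(5)] $R\subseteq\bigcup_{\delta\in S}L_\delta$. For each
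$\delta\in S$ and $z\in L_\delta$ there is $c\in F$ such that, for all
$t\in\seqs\delta$, we have $R(z+t)$ if and only if
$\varphi_\delta(t)=c$.
\end{enumerate}
Here quantification over ordinals, sequences and field elements is
expressed by conjunctions and disjunctions, and (2) uses a countable
string of quantifiers.

By (2), we can recursively choose an increasing family
$\langle z_\gamma:\gamma<\omega_1\rangle$ in $\N$ with
$z_\gamma\in L_\gamma$. For $\delta\in S$, let $b(\delta)$ be the value
$c$ that (5) gives for $z_\delta$. By (1) and (3), the map
$t\mapsto z_{\lh t}+t$ is a bijection from $T$ onto $\N$ which respects
the levels and the translations. It respects $\preceq$ by (1) and (4),
and it carries $R^{\M_b}$ onto $R^{\N}$ by (5). Thus $\M_b\cong\N$. The
value of $\No(\M_a)$ now follows from Lemma \ref{lem:equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
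If ZF is consistent, so is $\mathrm{ZFC}+\mathrm{GCH}$. Apply Theorem
\ref{thm:col} to the two-element field, and work in the extension, where
GCH still holds. By Lemmas \ref{lem:equiv} and \ref{lem:count}, the
models $\Lan$-equivalent to $\M_\zero$ have exactly two isomorphism
types, those of $\M_\zero$ and $\M_\one$.

For $k=1$, take a set of cardinality $\aleph_1$ with no structure. Let
$k\geq2$. For $j<k$, let $\N_j$ be the disjoint union of $j$ copies of
$\M_\one$ and $k-1-j$ copies of $\M_\zero$, with an added equivalence
relation whose classes are the copies. These $k$ models have cardinality
$\aleph_1$. They are pairwise non-isomorphic, since $j$ is the number of
classes isomorphic to $\M_\one$. They are $\Lan$-equivalent, since the
back-and-forth families of Lemma \ref{lem:equiv} can be used on each
copy separately.

Finally, let $\N\LEq\N_0$. Then $\N$ has exactly $k-1$ classes, and no
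relation holds between elements of different classes. If an
$\Lan$-sentence $\sigma$ holds in $\M_\zero$, then ``every class
satisfies $\sigma$'' is expressible in $\Lan$ by relativizing
quantifiers. It holds in $\N_0$, and hence in $\N$. So each class of
$\N$ is $\Lan$-equivalent to $\M_\zero$, and is therefore isomorphic to
$\M_\zero$ or $\M_\one$. It follows that $\N\cong\N_j$ for some $j<k$,
and $\No(\N_0)=k$.
\end{proof}

\end{document}
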